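\documentclass[leqno,12pt]{amsproc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Compact}{\mathfrak{K}}
\newcommand{\Bounded}{\mathfrak{B}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\renewcommand{\phi}{\varphi}
\let\epsilon\varepsilon
\DeclareMathOperator{\CB}{CB}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
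\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\OMod}{\mathsf{OpMod}}

\begin{document}

\title[Operator Algebras and the Second Adjoint Theorem]{Operator Algebras and the Second Adjoint Theorem for Real Reductive Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an operator-algebraic form of Bernstein's second adjoint theorem for all real reductive groups and all parabolic subgroups, answering a question of Crisp and Higson. The group keeps its reduced $C^*$-algebra, while each Levi subgroup receives a non-self-adjoint operator algebra with the same irreducible modules and $K$-theory as its reduced $C^*$-algebra. Parabolic induction of operator modules then has both adjoints, and the unit of the second adjunction is Bernstein's open cell map. We show that the new algebras are locally determined by these adjunctions.
\end{abstract}

\maketitle

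\section{Introduction}

For a reductive $p$-adic group, the functor of parabolic induction has two adjoints:
\begin{enumerate}[\rm (a)]
\item a left adjoint, parabolic restriction, supplied by Frobenius reciprocity; and
\item a right adjoint, restriction along the \emph{opposite} parabolic subgroup, supplied by Bernstein's second adjoint theorem \cite{Bernstein}.
\end{enumerate}
The first is nearly formal. The second lies much deeper, and a good part of smooth representation theory can be organized around it. Our subject is the same pair of statements for a real reductive group $G$, in the language of operator algebras.

Clare \cite{Clare} expressed induction from $P=LN$ as the tensor product with a Hilbert $C^*$-bimodule, and Clare, Crisp and Higson \cite{CCH1,CCH2} constructed a two-sided ``local'' adjoint, which is not an adjoint in the sense of category theory. Crisp and Higson \cite{CH1} then found that (a) holds exactly once Hilbert modules are replaced by operator modules, and they asked whether (b) has an operator-algebraic counterpart too.

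The obvious counterpart is false. Crisp \cite{Crisp} proved that if $P$ is proper, then induction from operator $C^*_r(L)$-modules to operator $C^*_r(G)$-modules has no strongly continuous right adjoint. There is however one positive result, in \cite[Section 4.3]{CH1}. It concerns a commutative model for the even principal series of $SL(2,\R)$, and it obtains a second adjunction by shrinking the algebra of the Levi subgroup to the functions whose odd part is differentiable at the origin.

In this article we shall answer the question in general. We write $\HC$ for Harish-Chandra's Schwartz spaces.

\begin{theorem*}
Let $G$ be a real reductive group. To its Levi subgroups $L$ there are attached operator algebras $A_L$, with dense inclusions
\[
\HC(L)\subseteq A_L\subseteq C^*_r(L)\qquad\text{and with}\qquad A_G=C^*_r(G),
\]
that have the following properties.
\begin{enumerate}[\rm (a)]
\item The irreducible operator $A_L$-modules are the irreducible tempered unitary representations of $L$, and $A_L$ is closed under the holomorphic functional calculus in $C^*_r(L)$.
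\item If $L_1\subseteq L_2$ are Levi subgroups and $P=L_1N$ is a parabolic subgroup of $L_2$, then Clare's functor extends to a functor
\[
\Ind_P\colon \OMod_{A_{L_1}}\longrightarrow\OMod_{A_{L_2}} .
\]
These functors satisfy induction in stages.
\item The functor $\Ind_P$ has left adjoint $\Res_P$ and right adjoint $\Res_{\overline P}$. The unit of the second adjunction is the map defined by the open cell $\overline NL_1N\subseteq L_2$.
\end{enumerate}
\end{theorem*}

The algebra $A_L$ depends on $G$ as well as on $L$. This cannot be avoided. We shall show in Theorem~\ref{thm-unique} that any norm on $\HC(L)$ for which the two counits are continuous is equivalent to ours, locally on the tempered dual and on each finite set of $K$-types.

Second adjoint theorems for real groups have been proved in two other categories: by Crisp and Higson \cite{CH2} for tempered Fr\'echet modules over $SL(2,\R)$, and by Yom Din \cite{YomDin} for tempered representations of finite length. We shall use neither. The issue for operator modules is a different one, namely to obtain completely bounded estimates against the $C^*$-norm of $G$, uniformly over the tempered dual.

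The argument has three ingredients. The first is a norm on functions, defined by interpolation on the orbits of a reflection group, which controls divided differences of all the necessary orders and is visibly an operator algebra norm. The second is a version of the Frobenius property of polynomial invariants \cite{Demazure} with \emph{bounded} dual bases. These occupy Section~\ref{sec-reflection}. The third is a canonical trivialization of each principal series in which the intertwining operators are constant, so that divided differences can be taken. It is described in Section~\ref{sec-algebras}. The two adjunctions are proved in Sections~\ref{sec-induction} and~\ref{sec-second}.

We rely on the harmonic analysis of Harish-Chandra, Knapp, Stein and Arthur. So the further hope expressed in \cite{CH1}, for a second adjoint theorem from which that theory could be derived, is not realized here.

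\section{Operator Algebras from Reflection Groups}
\label{sec-reflection}

We follow \cite[Section 2]{CH1} and \cite{BlM} for operator spaces. Thus $\OMod_A$ is the category of nondegenerate left operator $A$-modules and completely bounded module maps, and $\otimes_{hA}$ is the balanced Haagerup tensor product. Two tensor product functors are adjoint as soon as there are completely bounded unit and counit maps of bimodules that satisfy the two triangle identities \cite[Section 2.3]{CH1}.

\subsection{Divided Differences}

Let $V$ be a Euclidean space, and let $\Delta\subseteq V$ be a finite set of unit vectors that is stable under the reflections in its members. A \emph{subsystem} is a subset $\Theta\subseteq \Delta$ with the same property. We denote by $W_\Theta$ the group that its reflections generate. The \emph{walls} are the hyperplanes $\alpha^\perp$, for $\alpha\in\Delta$.

Choose a set $\Theta^+$ containing one vector from each pair $\pm\alpha$ in $\Theta$, and define
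\[
t_\Theta(x)=\prod_{\alpha\in\Theta^+}\tanh\langle\alpha,x\rangle,\qquad c_\Theta=1/t_\Theta .
\]
The choice of $\Theta^+$ affects only a sign. With $(wf)(x)=f(w^{-1}x)$, define, away from the walls,
\[
\Lambda_\Theta f=\sum_{w\in W_\Theta}w(c_\Theta f)=c_\Theta\sum_{w\in W_\Theta}\det(w)\,wf .
\]
This function is $W_\Theta$-invariant, and $\Lambda_\Theta$ is linear over the $W_\Theta$-invariant functions. Denote by $C^k_b$ the space of functions whose derivatives through order $k$ are continuous and bounded, and put $\cO=\bigcap_kC^k_b$.

\begin{lemma}\label{lem-divide}
Let $n=|\Delta|/2$. For every $k\geq0$, the operator $\Lambda_\Theta$ is bounded from $C_b^{k+n}$ to $C^k_b$. In particular it preserves $\cO$ and $C_c^\infty(V)$.
\end{lemma}

\begin{proof}
If $g\in C_b^{k+1}$ vanishes on $\alpha^\perp$, then $g/\tanh\langle\alpha,\cdot\,\rangle$ lies in $C^k_b$, with norm bounded by a multiple of the norm of $g$. This follows from Taylor's formula near the wall, and it is clear away from the wall. By continuity, the quotient vanishes on every other wall on which $g$ vanishes. Apply this repeatedly to $\sum\det(w)\,wf$.
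\end{proof}

\begin{lemma}\label{lem-dual}
There are finitely many functions $u_i,v_i\in\cO$ such that
\[
\sum_iu_i\cdot w(v_i)=\delta_{w,1}\,t_\Theta\qquad(w\in W_\Theta).
\]
Consequently $f=\sum_iu_i\,\Lambda_\Theta(v_if)$, away from the walls, for every function $f$.
\end{lemma}

\begin{proof}
It suffices to treat $\Theta=\Delta$. We begin with a classical polynomial identity. For each subsystem $\Theta$ there is a polynomial $k_\Theta$ on $V\times V$, depending only on the projections of its arguments to the span of $\Theta$, such that
\[
k_\Theta(x,wx)=\delta_{w,1}\prod_{\alpha\in\Theta^+}\langle\alpha,x\rangle\qquad(w\in W_\Theta).
\]
Indeed, let $f_1,\dots,f_d$ be basic invariants on that span, and write
\[
f_i(x)-f_i(y)=\sum_jg_{ij}(x,y)(x_j-y_j)
\]
with polynomials $g_{ij}$. The matrix $g(x,wx)$ annihilates $x-wx$, so its determinant vanishes identically if $w\neq1$. For $w=1$ the determinant is the Jacobian, which is a nonzero multiple of the required product \cite[3.13]{Humphreys}.

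Next we localize. Choose a lattice in $V$ and a smooth real function, supported in the unit ball, whose lattice translates $\chi_z$ satisfy $\sum_z\chi_z^2=1$. Choose $C$ so that for every $w\in W_\Delta$ and $x\in V$, the distance from $x$ to the fixed space of $w$ is at most $C|wx-x|$. Let $\Theta_z$ be the subsystem generated by
\[
\{\,\alpha\in\Delta:|\langle\alpha,z\rangle|\leq2C+1\,\}.
\]
This set has the same span as $\Theta_z$, so the projection of $z$ to the span of $\Theta_z$ is bounded independently of $z$.

Suppose that $\chi_z(x)\chi_z(wx)\neq0$. Then $w$ fixes a point within distance $2C+1$ of $z$. It is a product of reflections that fix this point \cite[1.12]{Humphreys}, and hence $w\in W_{\Theta_z}$. Write $k_{\Theta_z}(x,y)=\sum_lp_{z,l}(x)q_{z,l}(y)$, using one fixed decomposition for each subsystem, and put
\[
u_{z,l}=\chi_z\,p_{z,l}\;t_\Delta\Big/\prod_{\alpha\in\Theta_z^+}\langle\alpha,\cdot\,\rangle,\qquad v_{z,l}=\chi_z\,q_{z,l}.
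\]
Each derivative of these functions is bounded uniformly in $z$, and
\[
\sum_lu_{z,l}(x)v_{z,l}(wx)=\delta_{w,1}\,\chi_z(x)^2\,t_\Delta(x)\qquad(w\in W_\Delta).
\]

Finally, join two distinct lattice points $z,z'$ if some $W_\Delta$-translate of the support of $\chi_z$ meets the support of $\chi_{z'}$. The resulting graph has bounded valence, so it can be properly colored with finitely many colors. For each color and each $l$, add up the functions $u_{z,l}$ of that color, and likewise the $v_{z,l}$. The sums lie in $\cO$. They satisfy the required identity, because the cross terms vanish.
\end{proof}

\subsection{Interpolation on Orbits}

Fix an integer $s>n+\frac12\dim V$, and let $\cH^s$ be the Sobolev space of order $s$ on $V$, with norm $\|(1+|\xi|^2)^{s/2}\hat h\|_{L^2}$. For each $W_\Delta$-orbit $O$ that avoids the walls, let $\cH_O$ be the space of functions on $O$, with the quotient Hilbert space norm from $\cH^s$.

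\begin{definition}\label{def-S}
Let $H$ and $H'$ be Hilbert spaces. A continuous function $f\colon V\to\Bounded(H,H')$ gives, by pointwise multiplication, an operator from $\cH_O\otimes H$ to $\cH_O\otimes H'$. We denote by $\|f\|_S$ the supremum over all $O$ of the norms of these operators. We denote by $S(H,H')$ the completion in this norm of $C_c^\infty(V)\otimes\Compact(H,H')$.
\end{definition}

This is a concrete operator space, with
\[
M_m(S(H,H'))=S(H^m,H'^m),
\]
and pointwise multiplication is completely contractive. Every isometry of $V$ that preserves $\Delta$ acts completely isometrically.

\begin{proposition}\label{prop-S}
There is a constant $C$, independent of $H$ and $H'$, for which the following hold.
\begin{enumerate}[\rm (a)]
\item $\sup_x\|f(x)\|\leq\|f\|_S\leq C\|f\|_{C^s_b}$, and the first inequality is an equality if $f$ is constant on $W_\Delta$-orbits.
\item For every subsystem $\Theta$, the operator $\Lambda_\Theta$ extends to $S(H,H')$, with completely bounded norm at most $C$.
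\end{enumerate}
\end{proposition}

\begin{proof}
Evaluation at $x\in O$ is a multiple of a coisometry from $\cH_O\otimes H$ to $H$, and it intertwines multiplication by $f$ with $f(x)$. This gives the first inequality in (a). The second holds already on $\cH^s\otimes H$, by the Leibniz rule. If $f$ is constant on $O$, then it acts as $1\otimes f(x)$.

We prove (b) first for $\Theta=\Delta$. Let $x\in O$. By Lemma~\ref{lem-divide} and the Sobolev embedding $\cH^s\subseteq C^n_b$, the functional $\lambda_x\colon h\mapsto(\Lambda_\Delta h)(x)$ on $\cH_O$ has norm bounded independently of $x$. The constant function $1\in\cH_O$ has bounded norm too. For if $\theta\in C_c^\infty(V)$ and $\theta(0)=1$, then $1$ is the restriction to $O$ of $1-\prod_{y\in O}(1-\theta(\,\cdot-y))$. Now
\[
(\Lambda_\Delta f)(x)\,v=(\lambda_x\otimes\mathrm{id})\bigl(f\cdot(1\otimes v)\bigr)\qquad(v\in H),
\]
so that $\sup_x\|(\Lambda_\Delta f)(x)\|\leq C\|f\|_S$. By (a), the left-hand side is $\|\Lambda_\Delta f\|_S$.

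For general $\Theta$, take $u_i,v_i$ as in Lemma~\ref{lem-dual} for $\Delta$. Then
\[
\Lambda_\Theta f=\sum_i\Lambda_\Theta(u_i)\,\Lambda_\Delta(v_if),
\]
and $\Lambda_\Theta(u_i)\in\cO$, so the estimate follows from (a) and the previous case. Since the constants do not depend on $H$ or $H'$, the bounds are complete bounds.
\end{proof}

By (a), the elements of $S(H,H')$ are continuous functions vanishing at infinity, and functions in $\cO\otimes\Bounded(H')$ or $\cO\otimes\Bounded(H)$ act on $S(H,H')$ as completely bounded multipliers. Lemma~\ref{lem-dual} shows that $\|f\|_S$ is completely equivalent to $\max_i\sup_x\|\Lambda_\Delta(v_if)(x)\|$. So the choice of $s$ is immaterial.

\begin{example}
If $V=\R$ and $\Delta=\{\pm1\}$, then we may take $v_1=1$ and $v_2=\tanh$. The norm is then equivalent to the larger of the supremum norms of the even part of $f$ and of $\coth$ times the odd part. We recover the algebra of \cite[Section 4.3]{CH1}.
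\end{example}

\section{Operator Algebras for Levi Subgroups}
\label{sec-algebras}

Let $G$ be the group of real points of a connected reductive group over $\R$. Fix a maximal compact subgroup $K$ and an Iwasawa subspace $\fa_0$. All Levi subgroups $L$ will contain the centralizer of $\fa_0$, so there are finitely many of them. We put $K_L=K\cap L$. We fix one Sobolev index $s$ that is large enough for all the spaces $V$ below.

\subsection{The Fourier Transform}

A \emph{cuspidal pair} $(M,\sigma)$ for $L$ consists of a Levi subgroup $M=M^1\times\exp\fa_M$ of $L$ and a discrete series representation $\sigma$ of $M^1$. A \emph{block} of $L$ is a class of cuspidal pairs under conjugation by $N_{K_L}(\fa_0)$.

Given $(M,\sigma)$, put $V=\fa_M^*$. For $\nu\in V$, and for each parabolic subgroup $Q$ of $L$ with Levi factor $M$, the representation $\pi_{Q,\nu}=\Ind_Q^L(\sigma\otimes e^{i\nu})$ acts on the Hilbert space
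\[
H^L=\Ind_{K_M}^{K_L}\sigma .
\]
Write $|\sigma|$ for the norm of the infinitesimal character of $\sigma$, and $|\gamma|$ for that of a $K_L$-type $\gamma$. A family of operators, indexed by blocks and by $\nu$, is \emph{moderate} if it commutes with $K_L$, is smooth in $\nu$ on each $K_L$-type $\gamma$, and each derivative is bounded there by a polynomial in $|\sigma|+|\nu|+|\gamma|$. A family is \emph{Schwartz} if its components between $K_L$-types $\gamma$ and $\gamma'$ are smooth, and each derivative decreases rapidly in $|\sigma|+|\nu|+|\gamma|+|\gamma'|$. Multiplication by moderate families preserves Schwartz families.

We shall use the following four results.

\begin{enumerate}[\rm (A)]
\item The standard intertwining operators factor as
\[
J_{Q'|Q}(\nu)=r_{Q'|Q}(\nu)R_{Q'|Q}(\nu),
\]
where $r_{Q'|Q}$ is a scalar and $R_{Q'|Q}(\nu)$ is a unitary intertwiner from $\pi_{Q,\nu}$ to $\pi_{Q',\nu}$. One has $R_{Q''|Q'}R_{Q'|Q}=R_{Q''|Q}$, and the factorization is compatible with conjugation by $N_K(\fa_0)$ and with induction in stages \cite[Theorem 2.1]{Arthur89}. We use the normalization by $L$-functions in \cite[Section 3]{Arthur89}.

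\item The families $R_{Q'|Q}$ are moderate. See \cite[Section 2]{Arthur94} and \cite[Section 2.4]{BP}.
\end{enumerate}

Let $W^L$ be the stabilizer of $\sigma$ in $N_{K_L}(\fa_M)/K_M$. For $w\in W^L$, a choice of unitary equivalence $w\sigma\cong\sigma$ gives a constant unitary operator that intertwines $\pi_{Q,\nu}$ with $\pi_{wQ,w\nu}$. Composing it with $R_{Q|wQ}(w\nu)$ gives an intertwiner $U_w(\nu)$ from $\pi_{Q,\nu}$ to $\pi_{Q,w\nu}$. The operators $U_w=U_w(0)$ form a projective representation of $W^L$.

Let $\Delta^L\subseteq V$ consist of the unit vectors along those roots $\beta$ of $\fa_M$ in $L$ whose Plancherel factor $\mu_\beta(\sigma,\nu)$ vanishes at $\nu=0$. This factor depends only on the rank one Levi subgroup determined by $\beta$, so $\Delta^L$ is the part of $\Delta^G$ that lies along roots of $L$.

\begin{enumerate}[\rm (A)]
\setcounter{enumi}{2}
\item The set $\Delta^L$ is stable under its own reflections and under $W^L$. The group $W_{\Delta^L}$ is the subgroup of $W^L$ on which $U_w$ is a scalar. As $w$ runs over coset representatives for $W^L/W_{\Delta^L}$, the operators $U_w$ are linearly independent. See \cite[Section 13]{KS} and \cite[Section 2]{Arthur93}.

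\item Choose one $(M,\sigma)$ and one $Q$ for each block. The Fourier transform $a\mapsto\pi_{Q,\nu}(a)$ is a topological isomorphism from $\HC(L)$ onto the Schwartz families $f$ that satisfy
\[
f(w\nu)=U_w(\nu)f(\nu)U_w(\nu)^{-1}\qquad(w\in W^L).
\]
See \cite{Arthur75} and \cite[Section 2.6]{BP}. The norm of $C^*_r(L)$ becomes the supremum norm; compare \cite[Theorem 6.8]{CCH1}.
\end{enumerate}

\subsection{Making the Intertwiners Constant}

Wassermann \cite{Wassermann} observed that the operators $U_w(\nu)$ can be made independent of $\nu$ by a continuous change of trivialization; see also \cite[Section 2]{CHST}. We need a smooth and canonical version. It is in the spirit of the normalized principal series of Kunze and Stein \cite{KunzeStein}.

\begin{lemma}\label{lem-straighten}
There are moderate families of unitary operators $\Phi_Q(\nu)$ on $H^L$, with $\Phi_Q(0)=1$, that are compatible with conjugation of cuspidal pairs and satisfy
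\begin{align*}
R_{Q'|Q}(\nu)\Phi_Q(\nu)&=\Phi_{Q'}(\nu)R_{Q'|Q}(0),\\
U_w(\nu)\Phi_Q(\nu)&=\Phi_Q(w\nu)U_w .
\end{align*}
\end{lemma}

\begin{proof}
Work on one $K_L$-isotypic subspace, which is finite-dimensional. On the trivial bundle over $V$ with this fiber, let $\nabla_Q=d+\omega$ be the average, over all $Q'$, of the unitary connections $R_{Q'|Q}^{-1}\circ d\circ R_{Q'|Q}$. By (A), the operator $R_{Q'|Q}$ carries $\nabla_Q$ to $\nabla_{Q'}$, and conjugation by $k\in N_{K_L}(\fa_0)$ carries $\nabla_Q$ to $\nabla_{kQ}$. Let $\Phi_Q(\nu)$ be parallel transport along the segment from $0$ to $\nu$. Linear maps preserve such segments, so the stated identities follow.

The transport is the value at $t=1$ of the unitary solution of
\[
\partial_t Y=-\omega_{t\nu}(\nu)\,Y,\qquad Y(0)=1 .
\]
By (B), the coefficient and its $\nu$-derivatives are polynomially bounded. Each $\nu$-derivative of $Y$ solves the same equation with an inhomogeneous term that involves only lower derivatives. Since the propagator is unitary, Duhamel's formula and induction give polynomial bounds for all derivatives.
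\end{proof}

From now on we write every Fourier transform in this trivialization, that is, as $\Phi_Q(\nu)^{-1}\pi_{Q,\nu}(a)\Phi_Q(\nu)$. Statement (D) remains true, and its symmetry condition becomes invariance under the action
\[
(wf)(\nu)=U_w\,f(w^{-1}\nu)\,U_w^{-1}.
\]
Changing $Q$, or the cuspidal pair that represents a block, only changes the picture by an isometry of $V$ and a \emph{constant} unitary operator. We shall make such changes without comment.

\begin{definition}
For each cuspidal pair, form the spaces $S(H,H')$ of Definition~\ref{def-S} using $\Delta=\Delta^G$. We define $A_L$ to be the $c_0$-direct sum
\[
A_L=\bigoplus_{\text{blocks of }L}S(H^L,H^L)^{W^L}.
\]
\end{definition}

Note that the norm comes from $G$, while the symmetry comes from $L$. Only finitely many pairs $(V,\Delta)$ occur, so the constants of Section~\ref{sec-reflection} are uniform over the blocks.

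By a \emph{test element} we mean an invariant family that is smooth and compactly supported in $\nu$, and involves only finitely many blocks and $K_L$-types. Test elements are dense in $A_L$, by averaging over $W^L$. So Proposition~\ref{prop-S} and (D) give continuous inclusions with dense range
\[
\HC(L)\subseteq A_L\subseteq C^*_r(L),
\]
the second of which is completely contractive. If $\chi$ is a radial cutoff function and $p$ is a finite sum of $K_L$-isotypic projections, then $\chi p$, placed in finitely many blocks, is a test element of norm at most one. These elements form an approximate unit, so $A_L$ is an operator algebra.

When $L=G$, invariant functions are constant on $W_\Delta$-orbits, by (C). Therefore $A_G=C^*_r(G)$, completely isometrically.

\subsection{Irreducible Operator Modules}

\begin{theorem}\label{thm-irreducible}
Up to isomorphism in $\OMod_{A_L}$, the irreducible operator $A_L$-modules are precisely the irreducible tempered unitary representations of $L$, viewed as column Hilbert spaces. The subalgebra $A_L\subseteq C^*_r(L)$ is closed under the holomorphic functional calculus, and so the inclusion is an isomorphism in $K$-theory.
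\end{theorem}

\begin{proof}
Irreducible representations of $C^*_r(L)$ remain irreducible and inequivalent over $A_L$, by density.

Conversely, let $X$ be any Banach $A_L$-module with $A_LX\neq0$ and with no nontrivial closed submodules. If $I$ is an ideal, then $IX$ is zero or dense. So if two ideals have zero product, then one of them annihilates $X$. In particular only one block acts nontrivially. Call it $B=S(H,H)^W$.

For an invariant open set $\Omega\subseteq V$, let $I(\Omega)\subseteq B$ be the ideal of elements with compact support in $\Omega$. Using smooth invariant partitions of unity, we find a point $\nu$ such that $I(\Omega)X\neq0$ for every invariant neighborhood $\Omega$ of $\nu$. It follows that $I(V\setminus W\nu)$ annihilates $X$. Hence so does every test element whose derivatives through order $s$ vanish on $W\nu$, since it is a $C^s_b$-limit of test elements in that ideal.

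Let $W_\nu$ be the stabilizer of $\nu$, and let $I_\nu$ be the kernel of evaluation
\[
B\longrightarrow\Compact(H)^{W_\nu}.
\]
Evaluation has the completely bounded right inverse $T\mapsto\sum_{w\in W/W_\nu}w(\chi T)$, where $\chi$ is a $W_\nu$-invariant bump function equal to $1$ at $\nu$ and to $0$ on the rest of the orbit. So the test elements in $I_\nu$ are dense in $I_\nu$. A product of $s+1$ of them annihilates $X$. Thus $I_\nu^{s+1}X=0$, and therefore $I_\nu X=0$. The action on $X$ factors through $\Compact(H)^{W_\nu}$, which is a quotient of $C^*_r(L)$ and a finite direct sum of algebras of compact operators. Just one summand $\Compact(H_\pi)$ acts nontrivially.

If $X$ is an operator module, then this action is completely bounded. Choose matrix units $e_{ij}$ and a vector $x_0=e_{11}x_0\neq0$. The module map
\[
H_\pi\longrightarrow X,\qquad(\xi_i)\longmapsto\sum_i\xi_ie_{i1}x_0
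\]
is completely bounded. Applying the contractive column $(e_{1i})_{i\leq m}$ to the image gives the column $(\xi_ix_0)_{i\leq m}$, so the map is also completely bounded below. Its range is a closed submodule, and hence is all of $X$.

Finally, suppose that an element $a$ of the unitization of $A_L$ is invertible in the unitization of $C^*_r(L)$. If it had no left inverse over $A_L$, then it would annihilate a nonzero vector in a simple Banach module $X$ with $A_LX\ne0$. This is impossible, since the action on $X$ factors through a quotient of $C^*_r(L)$.
\end{proof}

\section{Operator Modules and Parabolic Induction}
\label{sec-induction}

Fix Levi subgroups $L_1\subseteq L_2$ and a parabolic subgroup $P=L_1N$ of $L_2$, with modular character $\delta$. We abbreviate $A_{L_i}$, $K_{L_i}$, $H^{L_i}$, $W^{L_i}$ and $\Delta^{L_i}$ to $A_i$, $K_i$, $H_i$, $W_i$ and $\Delta_i$.

\subsection{The Bimodules}

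Let $(M,\sigma)$ represent a block of $L_1$, choose $Q$ in $L_1$, and write $\tau_\nu=\pi_{Q,\nu}$. For $L_2$ we use the parabolic subgroup $QN$, so that $H_2=\Ind_{K_1}^{K_2}H_1$ carries the representations $\Ind_P\tau_\nu$. By (A), if $w\in W_1$, then the operator $U_w$ on $H_2$ is induced from the one on $H_1$. Hence $W_1$ acts on each $S(H_i,H_j)$, and the same irreducible projective representations of $W_1$ occur in $H_1$ and in $H_2$.

\begin{definition}
Taking $c_0$-direct sums over the blocks of $L_1$, we define
\begin{gather*}
E=\bigoplus S(H_1,H_2)^{W_1},\qquad F=\bigoplus S(H_2,H_1)^{W_1},\\
D=\bigoplus S(H_2,H_2)^{W_1}.
\end{gather*}
\end{definition}

Pointwise multiplication makes $\left[\begin{smallmatrix}A_1&F\\E&D\end{smallmatrix}\right]$ an operator algebra. Each block of $L_1$ lies over one block of $L_2$, and the number lying over a given block is at most the order of the Weyl group of $\fa_0$. The inclusions of $W_2$-invariants into $W_1$-invariants therefore define a nondegenerate, completely contractive homomorphism
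\[
\iota\colon A_2\longrightarrow D .
\]
So $E$ is an operator $A_2$-$A_1$-bimodule and $F$ is an operator $A_1$-$A_2$-bimodule. We define
\[
\Ind_PY=E\otimes_{hA_1}Y,\qquad\Res_PX=F\otimes_{hA_2}X .
\]

These bimodules are completions of the usual ones. Recall that $\HC(L_2/N)$ consists of the functions $h$ on $L_2/N$ for which
\[
k\longmapsto\bigl[\,l\mapsto\delta(l)^{1/2}h(kl)\,\bigr]
\]
is a smooth map from $K_2$ to $\HC(L_1)$, and that $\HC(N\backslash L_2)$ is obtained from it by inversion; compare \cite[Section 4]{CH2}. For $h\in\HC(L_2/N)$ and $f\in\HC(N\backslash L_2)$, define $\hat h(\nu)\colon H_1\to H_2$ and $\hat f(\nu)\colon H_2\to H_1$ by
\begin{equation}\label{eq-fourier}
\begin{aligned}
(\hat h(\nu)v)(g)&=\int_{L_1}h(gl)\,\delta(l)^{1/2}\,\tau_\nu(l)v\,dl,\\
\hat f(\nu)\xi&=\int_{N\backslash L_2}f(y)\,\xi(y^{-1})\,dy .
\end{aligned}
\end{equation}
These are bimodule maps. With compatible Haar measures, $\hat f$ is the adjoint of $\hat h$ when $f(g)=\overline{h(g^{-1})}$.

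Apply (D), for $L_1$, to smooth $K_1$-equivariant maps from $K_2$ to $\HC(L_1)$. We find that the families $\hat h$, and likewise the families $\hat f$, are exactly the $W_1$-invariant Schwartz families. This remains true in the trivializations of Lemma~\ref{lem-straighten}. Thus $\HC(L_2/N)$ is dense in $E$, and $\HC(N\backslash L_2)$ is dense in $F$. The product $\hat h^*\hat h'$ is the Fourier transform of Clare's inner product, so the completion of $E$ in the supremum norm is Clare's bimodule $C^*_r(L_2/N)$.

\begin{remark}\label{rem-independent}
If $P'=L_1N'$ is another parabolic subgroup, then the constant unitaries $R_{QN'|QN}(0)$ identify the bimodules for $P$ with those for $P'$. In particular $\Res_{\overline P}\cong\Res_P$. The opposite parabolic subgroup shows itself in the formula for the unit, in Section~\ref{sec-cell}.
\end{remark}

\subsection{Frobenius Reciprocity}

The next lemma says that $E$ and $F$ form a strong Morita context between $D$ and $A_1$, in the sense of Blecher, Muhly and Paulsen \cite{BMP}. The deductions that follow it are standard in their theory.

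\begin{lemma}\label{lem-rows}
There is a sequence of finite rows $x_m$ of test elements of $E$, such that $x_m$ and the column $x_m^*$ over $F$ are contractive, and such that $x_mx_m^*$ acts as the identity on any given finite set of blocks and $K_2$-types, over any given compact set, for all large $m$. There are similar rows over $F$.
\end{lemma}

\begin{proof}
In one block, let $p$ be a finite sum of $K_2$-isotypic projections on $H_2$. Decompose its range into irreducible $W_1$-subspaces. Each is the range of a $W_1$-equivariant partial isometry $\rho_k$ from a space of $K_1$-finite vectors in $H_1$. If $\chi$ is a radial cutoff function, then the row $x=(\chi\rho_k)$ satisfies $xx^*=\chi^2p$. Both $x$ and $x^*$ are constant on $W_\Delta$-orbits, so both are contractive. Do this in finitely many blocks at once. The argument for $F$ is the same.
\end{proof}

\begin{proposition}\label{prop-morita}
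The natural maps below are completely isometric isomorphisms.
\begin{enumerate}[\rm (a)]
\item $E\otimes_{hA_1}F\to D$ and $F\otimes_{hD}E\to A_1$.
\item $E\otimes_{hA_1}Y\to C^*_r(L_2/N)\otimes_{hC^*_r(L_1)}Y$, for every operator $C^*_r(L_1)$-module $Y$.
\item $E_{23}\otimes_{hA_2}E_{12}\to E_{13}$, where $E_{12}$, $E_{23}$ and $E_{13}$ are the bimodules for induction in stages through $L_1\subseteq L_2\subseteq L_3$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Y$ be an operator $A_1$-module. The formula $x_m^*\cdot(e\otimes y)=(x_m^*e)y$ defines a complete contraction from $E\otimes_{hA_1}Y$ into columns over $Y$. For $z\in E\otimes_{hA_1}Y$ we have
\[
x_m\otimes(x_m^*\cdot z)=(x_mx_m^*)z\longrightarrow z .
\]
So $\|z\|=\lim\|x_m^*\cdot z\|$, and the same holds for matrices.

Each map in the statement is completely contractive. For the first map in (a), and for (b), the maps $z\mapsto x_m^*\cdot z$ factor through it by complete contractions, so it is completely isometric. For the second map in (a) use the rows over $F$, and for (c) use the rows over $E_{23}$. The ranges are dense, by Lemma~\ref{lem-rows} in (a) and (c), and by the density of $E$ in $C^*_r(L_2/N)$ in (b).
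\end{proof}

Part (b) says that $\Ind_P$ extends the functor studied in \cite{Clare,CCH1,CH1}. In particular it is ordinary unitary induction on tempered unitary representations. Part (c) is induction in stages.

\begin{theorem}\label{thm-frobenius}
The functor $\Res_P$ is left adjoint to $\Ind_P$.
\end{theorem}

\begin{proof}
The unit is $\iota\colon A_2\to D\cong E\otimes_{hA_1}F$, and the counit is the product $F\otimes_{hA_2}E\to A_1$. By associativity of the product, the two triangle compositions are $a\otimes e\mapsto\iota(a)e$ and $f\otimes a\mapsto f\iota(a)$, as required.
\end{proof}

\section{The Second Adjoint Theorem}
\label{sec-second}

\subsection{The Counit and the Unit}

In a block of $L_1$, let $\Psi$ be the set of elements of $\Delta_2$ that point along roots of $\fa_M$ in $N$. Then $\Delta_2$ is the disjoint union of $\Delta_1$, $\Psi$ and $-\Psi$, and $W_1$ preserves $\Psi$. So the function
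\[
c(\nu)=\prod_{\alpha\in\Psi}\coth\langle\alpha,\nu\rangle
\]
is $W_1$-invariant. Choose $\Delta_2^+=\Delta_1^+\cup\Psi$. We write $c_i$, $t_i$, $\Lambda_i$ and $W_i'$ for the objects attached in Section~\ref{sec-reflection} to the subsystem $\Delta_i$ of $\Delta^G$. Thus $c_2=c\,c_1$.

For $T\in S(H_2,H_2)^{W_1}$ define
\[
\Tr(T)=\sum_{w\in W_2/W_1}w(c\,T).
\]
For $T\in D$, add up these expressions over the blocks of $L_1$ that lie over each block of $L_2$.

\begin{lemma}\label{lem-trace}
The map $\Tr$ is a completely bounded $A_2$-bimodule map from $D$ to $A_2$, and it sends test elements to test elements.
\end{lemma}

\begin{proof}
The group $W_2'$ acts on $H_2$ by scalars. Hence in one block
\[
|W_1|\,\Tr(T)=\sum_{w\in W_2}w(c_2\,t_1T)=\sum_{w\in W_2/W_2'}w\bigl(\Lambda_2(t_1T)\bigr).
\]
Since $t_1\in\cO$, Proposition~\ref{prop-S} gives a complete bound, which is uniform over the blocks. The number of blocks over any block of $L_2$ is bounded. The remaining assertions are clear from the formulas.
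\end{proof}

The following lemma provides a quasi-basis for $\Tr$, in the terminology of Watatani \cite{Watatani}.

\begin{lemma}\label{lem-quasi}
There are finitely many multipliers $\bu_j,\bv_j$ of $D$ such that
\[
T=\sum_j\bu_j\Tr(\bv_jT)=\sum_j\Tr(T\bu_j)\bv_j\qquad(T\in D).
\]
They act completely boundedly on the left of $E$ and on the right of $F$, and they preserve test elements.
\end{lemma}

\begin{proof}
We first work in one block. We claim that there are orthogonal projections $p_q$ on $H_2$, for $q\in W_2/W_2'$, that preserve the $K_2$-finite vectors and satisfy
\[
\sum_qp_q=1,\qquad U_wp_qU_w^{-1}=p_{wq}\quad(w\in W_2).
\]
We may assume that $W_2\neq W_2'$. By (C), the operators $U_w$ span a twisted group algebra of $W_2/W_2'$ that acts faithfully on $H_2$. So each of its simple modules occurs in $H_2$, and the multiplicity space is a nonzero tempered unitary representation of $L_2$. Since $M\neq L_2$, the group $L_2$ is not amenable, and so this representation is infinite-dimensional. Choose in each multiplicity space an orthonormal basis adapted to its $K_2$-isotypic decomposition. Grouping the basis vectors, we write the $K_2$-finite part of $H_2$ as an orthogonal sum of copies of the regular module. In each copy the lines spanned by the $U_q$ are orthogonal, and are permuted simply transitively by $W_2/W_2'$. Let $p_q$ be the projection onto the closed span of the $q$th lines. This proves the claim.

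Now take $u_i,v_i$ as in Lemma~\ref{lem-dual} for $\Delta_2$. For $j=(i,q)$ put $u'_j=u_ip_q$ and $v'_j=v_ip_q$. The sum $\sum_qp_q\,w(p_q)$ is $1$ if $w\in W_2'$, and is $0$ otherwise. Therefore
\[
\sum_ju'_j\,w(c_2v'_j)=\delta_{w,1}\qquad(w\in W_2).
\]
Define
\[
\bu_j=\frac1{|W_1|}\sum_{a\in W_1}a(u'_j),\qquad
\bv_j=\sum_{b\in W_1}b(c_1v'_j)=\sum_{b\in W_1/W_1'}b\bigl(\Lambda_1(v_i)p_q\bigr).
\]
These are $W_1$-invariant elements of $\cO\otimes\Bounded(H_2)$. Their number and their $C^s_b$-norms are bounded independently of the block. Since $c$ is $W_1$-invariant, for $w\in W_2$ we have
\begin{align*}
\sum_j\bu_j\,w(c\,\bv_j)&=\frac1{|W_1|}\sum_{a,b\in W_1}a\Bigl(\sum_ju'_j\cdot(a^{-1}wb)(c_2v'_j)\Bigr)\\
&=\begin{cases}1&w\in W_1,\\0&w\notin W_1.\end{cases}
\end{align*}
This gives the first identity in the lemma. Replace $w$ by $w^{-1}$ and apply $w$. We find that $c\sum_jw(\bu_j)\bv_j$ is also $1$ for $w\in W_1$ and $0$ otherwise, and this gives the second identity.

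To pass to all blocks, label the blocks of $L_1$ with finitely many labels, so that distinct blocks over the same block of $L_2$ have distinct labels. For each label and each $j$, assemble the functions $\bu_j$ of the blocks with that label into one multiplier of $D$, which is zero in all other blocks. Do the same for $\bv_j$. Then no cross terms arise, and the identities hold on $D$.
\end{proof}

\begin{theorem}\label{thm-second}
The formulas
\[
\eta(fe)=\sum_jf\bu_j\otimes\bv_je\qquad\text{and}\qquad\epsilon(e\otimes f)=\Tr(ef)
\]
define completely bounded bimodule maps
\[
\eta\colon A_1\longrightarrow F\otimes_{hA_2}E\qquad\text{and}\qquad\epsilon\colon E\otimes_{hA_1}F\longrightarrow A_2,
\]
which are the unit and counit of an adjunction. Thus there is a natural isomorphism
\[
\CB_{A_2}(\Ind_PY,X)\cong\CB_{A_1}(Y,\Res_{\overline P}X)
\]
for all operator $A_1$-modules $Y$ and all operator $A_2$-modules $X$.
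\end{theorem}

\begin{proof}
Lemma~\ref{lem-trace} takes care of $\epsilon$. The bilinear map $(f,e)\mapsto\sum_jf\bu_j\otimes\bv_je$ is completely bounded. It is balanced over $D$, since for $d\in D$ Lemma~\ref{lem-quasi} gives
\begin{align*}
\sum_jfd\,\bu_j\otimes\bv_je&=\sum_{j,k}f\bu_k\Tr(\bv_kd\,\bu_j)\otimes\bv_je\\
&=\sum_{j,k}f\bu_k\otimes\Tr(\bv_kd\,\bu_j)\bv_je=\sum_kf\bu_k\otimes\bv_kde .
\end{align*}
So it defines a completely bounded bimodule map on $F\otimes_{hD}E$, which is $A_1$ by Proposition~\ref{prop-morita}.

The two triangle compositions are
\begin{align*}
e'\otimes fe&\longmapsto\sum_j\Tr(e'f\bu_j)\,\bv_je=e'fe,\\
fe\otimes f'&\longmapsto\sum_jf\bu_j\Tr(\bv_jef')=fef' .
\end{align*}
The products $fe$ span a dense subspace of $A_1$, so these are the module actions, as required. Finally, $F$ is also the bimodule for $\Res_{\overline P}$, by Remark~\ref{rem-independent}.
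\end{proof}

\subsection{The Open Cell}
\label{sec-cell}

The function $c$ and the multipliers $\bu_j,\bv_j$ were auxiliary choices. We shall now show that the adjunction is nevertheless Bernstein's.

Let $\overline P=L_1\overline N$. Write $J(\nu)=r(\nu)R(\nu)$ for the operator $J_{Q\overline N|QN}(\nu)$ from $\Ind_P\tau_\nu$ to $\Ind_{\overline P}\tau_\nu$. On smooth vectors it is the meromorphic continuation of the integral
\[
(J\xi)(g)=\int_{\overline N}\xi(g\bar n)\,d\bar n ;
\]
see \cite[Chapter 10]{Wallach}.

\begin{lemma}
The function $r/c$ is $W_1$-invariant, smooth and nowhere zero. Each of its derivatives is bounded, uniformly over the blocks.
\end{lemma}

\begin{proof}
Invariance follows from (A). The function $r$ is a product of factors $r_\beta$, one for each reduced root $\beta$ of $\fa_M$ in $N$. By \cite[Section 3]{Arthur89}, each $r_\beta$ is a quotient of archimedean $L$- and $\epsilon$-factors of a tempered parameter. Explicitly, it is a bounded nonzero constant times a product of boundedly many functions
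\[
g(a+i\lambda\langle\beta,\nu\rangle),\qquad g(z)=\frac1z\quad\text{or}\quad g(z)=\frac{\Gamma(z/2)}{\Gamma((z+1)/2)},
\]
where $a\in\frac12\mathbb Z_{\geq0}$, and where $\lambda$ belongs to a fixed finite set of nonzero real numbers. In the half-plane $\operatorname{Re}z\geq0$ these functions $g$ have no zeros, their only pole is a simple one at $0$, and away from $0$ all their derivatives are bounded.

The Plancherel factor $\mu_\beta$ is a positive multiple of $|r_\beta|^{-2}$, and it has a zero of order at most two at the origin \cite{KS}. So exactly one factor with $a=0$ occurs if $\beta$ points along an element of $\Psi$, and none occurs otherwise. The resulting pole is cancelled by the corresponding factor $\tanh$ in $1/c$.
\end{proof}

For $f\in\HC(\overline N\backslash L_2)$, define $\hat f$ by \eqref{eq-fourier}, using $\overline P$, and put
\[
\kappa(f)=c^{-1}\hat fJ=(r/c)\,\hat fR .
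\]
The families $\hat fR$ are exactly the invariant Schwartz families. So by the lemma, $\kappa$ is a continuous and injective bimodule map into $F$, and its range contains all test elements. In this way $F$ is a completion of $\HC(\overline N\backslash L_2)$. For $h\in\HC(L_2/N)$ the counit becomes
\begin{equation}\label{eq-counit}
\epsilon\bigl(h\otimes\kappa(f)\bigr)=\sum_{\text{blocks}}\;\sum_{w\in W_2/W_1}w\bigl(\hat h\,\hat f\,J\bigr),
\end{equation}
a formula from which the function $c$ has disappeared.

As for the unit, given $\phi\in C_c^\infty(L_2)$, write
\[
\phi^N(g)=\int_N\phi(gn)\,dn,\qquad{}^{\overline N}\!\phi(g)=\int_{\overline N}\phi(\bar ng)\,d\bar n .
\]
Recall that $\phi$ is a finite sum of convolutions $\phi_i*\psi_i$ of functions in $C_c^\infty(L_2)$ \cite{DM}.

\begin{theorem}\label{thm-cell}
Suppose that $\phi=\sum_i\phi_i*\psi_i$ is supported in the open cell $\overline NL_1N$, and define $b\in C_c^\infty(L_1)$ by
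\[
b(l)=\delta(l)^{1/2}\int_{\overline N}\int_N\phi(\bar nln)\,dn\,d\bar n .
\]
Then
\[
\eta(b)=\sum_i\kappa\bigl({}^{\overline N}\!\phi_i\bigr)\otimes\psi_i^N .
\]
\end{theorem}

\begin{proof}
For $z\in F\otimes_{hA_2}E$ and $f\in F$, write $z[f]=(\mathrm{id}\otimes\epsilon)(z\otimes f)\in F$. Lemma~\ref{lem-quasi} gives
\[
z\cdot(fe)=\sum_jz[f\bu_j]\otimes\bv_je ,
\]
so $z$ is determined by the map $f\mapsto z[f]$. We know that $\eta(b)[f]=bf$. It therefore suffices to prove that $z[f]=bf$, where $z$ is the right-hand side in the theorem. By continuity we need only check this at a generic point $\nu$ in each block $(M,\sigma)$.

For $T\in D$, the value $\Tr(T)(\nu)$ is a sum of scalar multiples of operators $I\,T(\nu')I^{-1}$. Here $(M',\sigma',\nu')$ is conjugate to $(M,\sigma,\nu)$ by some $k\in K_2$, with $M'\subseteq L_1$, and $I$ is a unitary intertwiner from $\Ind_P\tau'_{\nu'}$ to $\Ind_P\tau_\nu$. There is one term with $k=1$, namely $c(\nu)T(\nu)$. In all the other terms $k\notin L_1$.

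Let $\ev$ denote evaluation at the identity element, on smooth vectors in $\Ind_{\overline P}\tau_\nu$. The Fourier transform of ${}^{\overline N}\!\phi_i$ is the action of $\phi_i$ followed by $\ev$. Hence each term above contributes to $z[f](\nu)$ a scalar multiple of $Z_I(\phi)f(\nu')I^{-1}$, where
\[
Z_I(\phi)=\ev\circ J(\nu)\circ I\circ\widehat{\phi^N}(\nu').
\]

For the term with $k=1$ the scalar is $1$, and $Z_1(\phi)=\tau_\nu(b)$. Indeed this formula follows directly from \eqref{eq-fourier} for those complex $\nu$ at which the integral defining $J$ converges, and in general it follows by analytic continuation. So this term contributes $(bf)(\nu)$.

For the other terms we use Bruhat's argument. The map $\phi\mapsto Z_I(\phi)$ is continuous, left $\overline N$-invariant and right $N$-invariant. So on functions supported in the open cell it depends only on $b$. For $H\in\fa_{L_1}$, put $a=\exp H$ and $\phi_a(g)=\phi(a^{-1}ga)$. The function $\phi_a$ has the same $b$ as $\phi$, since $a$ is central in $L_1$ and the Jacobians on $N$ and $\overline N$ cancel. On the other hand \eqref{eq-fourier} gives
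\[
Z_I(\phi_a)=e^{i\nu(H)-i\nu'(H)}\,Z_I(\phi).
\]
Since $k\notin L_1$, it does not centralize $\fa_{L_1}$. So for generic $\nu$ the restrictions of $\nu$ and $\nu'$ to $\fa_{L_1}$ are different. Therefore $Z_I(\phi)=0$.
\end{proof}

Every $b\in C_c^\infty(L_1)$ arises in this way, so the theorem characterizes $\eta$. The last remark of \cite{CH1} raises the difficulty that the reciprocal of the true $c$-function is unbounded. Here that growth has been absorbed into the completion of $\HC(\overline N\backslash L_2)$.

\subsection{The Algebras Are Forced}

In this final section we take $P=LN$ in $L_2=G$, and we give $\HC(G)$ the norm of $C^*_r(G)$. Suppose that $\HC(L)$ is given some norm. If the three Schwartz bimodules have Banach bimodule completions on which the Frobenius counit and the counit \eqref{eq-counit} are continuous, then the maps
\begin{equation}\label{eq-two-maps}
\begin{aligned}
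\HC(G)&\longrightarrow\HC(L),&a&\longmapsto f\,a\,h,\\
\HC(L)&\longrightarrow C^*_r(G),&b&\longmapsto\epsilon\bigl(h\,b\otimes\kappa(f')\bigr)
\end{aligned}
\end{equation}
are bounded, for every $h\in\HC(G/N)$, $f\in\HC(N\backslash G)$ and $f'\in\HC(\overline N\backslash G)$. This is all that we shall need.

\begin{theorem}\label{thm-unique}
Let $\|\cdot\|'$ be any norm on $\HC(L)$ for which the maps \eqref{eq-two-maps} are bounded. Fix finitely many blocks, finitely many $K_L$-types and a compact set of parameters $\nu$. On the test elements with support in these sets, $\|\cdot\|'$ is equivalent to the norm of $A_L$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem-rows} there are finitely many test elements $f_k\in F$ and $h_k\in E$ such that $\sum_kf_kh_k$ is a two-sided identity for all the elements $b$ in question. Applying Lemma~\ref{lem-quasi} to $h_kbf_l$ gives
\[
b=\sum_{j,k,l}(f_k\bu_j)\,a_{jkl}(b)\,h_l,\qquad a_{jkl}(b)=\epsilon(\bv_jh_k\,b\otimes f_l).
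\]
Here $f_k\bu_j$, $\bv_jh_k$ and $a_{jkl}(b)$ are test elements, and $f_l$ is in the range of $\kappa$. So the boundedness of the maps \eqref{eq-two-maps} shows that $\|b\|'$ is equivalent to
\[
\max_{j,k,l}\|a_{jkl}(b)\|_{C^*_r(G)} .
\]
The norm of $A_L$ satisfies the same hypothesis, so it is equivalent to the same quantity.
\end{proof}

\begin{example}
Let $L$ be minimal and let $\sigma$ be trivial. Then $\Delta^G$ contains the directions of all the restricted roots, and $(\Lambda_{\Delta^G}f)(0)$ is a nonzero multiple of the derivative
\[
\Bigl(\prod_{\alpha\in(\Delta^G)^+}\partial_\alpha\Bigr)f(0).
\]
Every norm as in Theorem~\ref{thm-unique} must control this derivative, whose order depends on $G$. In particular the norm of $C^*_r(L)$ is excluded when $L\neq G$, in agreement with \cite{Crisp}.
\end{example}

\begin{remark}
Every operator $A_L$-module is a module over the Schwartz algebra $\HC(L)$. If $L$ is minimal, then the group $L$ itself acts by bounded multipliers of $A_L$, with polynomial growth, by Proposition~\ref{prop-S}(a). We do not know whether $L$ acts boundedly for the intermediate Levi subgroups. Nothing above requires it.
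\end{remark}

\end{document}
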